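\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bGhat}{\widehat{\mathbb{G}}}
\newcommand{\ubar}{\overline{u}}
\newcommand{\al}{\alpha}
\newcommand{\albar}{\overline{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
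\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\onb}{onb}
\DeclareMathOperator{\GL}{GL}
\newcommand{\annulus}[1]{\begin{tikzpicture}[scale=.45,
  baseline={([yshift=-.5ex]current bounding box.center)}]
  \draw (0,0)--(3,0) (0,3)--(3,3);
  \draw[dashed] (0,0)--(0,3) (3,0)--(3,3);
  \draw[very thick] #1;\end{tikzpicture}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf Trees, ranks and the $L^2$-Betti numbers\\[0.5ex]
of free $C^*$-tensor categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short, direct proof of the theorem of Kyed, Raum, Vaes and Valvekens that $\Rep(A_u(F))$ has first $L^2$-Betti number $1$ and no other nonzero $L^2$-Betti numbers. The trivial module of the tube algebra has a resolution made from two arcs and a Dehn twist, which is exact because the regions of a planar diagram form a tree. Its ranks are found by counting noncrossing pairings. We also give a short proof of their second theorem: a Kac type compact quantum group $\bG$ satisfies $\beta_n^{(2)}(\bGhat)=\beta_n^{(2)}(\Rep(\bG))$ for all $n$.
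\end{abstract}

\section{Introduction}

A rigid $C^*$-tensor category $\cC$ has a tube algebra $\cA$, which carries a trace and an augmentation, just as a group algebra does. Popa, Shlyakhtenko and Vaes \cite{PSV} used this to attach $L^2$-Betti numbers $\beta_n^{(2)}(\cC)$ to $\cC$. The simplest category without relations is $\Rep(A_u(F))$, where $A_u(F)$ is the free unitary quantum group of a matrix $F\in\GL_m(\C)$, $m\geq2$. Kyed, Raum, Vaes and Valvekens proved in \cite[Theorem 5.1]{KRVV} that its $L^2$-Betti numbers are $0,1,0,0,\ldots$, like those of the free group on two generators.

Their proof is indirect. The classification up to monoidal equivalence \cite{BDV} and graded twisting \cite{BNY} show that $\Rep(A_u(F))$ shares an index $2$ subcategory with a free product of two Temperley-Lieb-Jones categories. They develop a theory of index and of Markov inclusions to obtain a scaling formula \cite[Section 3]{KRVV}. They then invoke two further theorems: the free product formula \cite[Corollary 9.5]{PSV} and the vanishing of the $L^2$-Betti numbers of the Temperley-Lieb-Jones categories \cite[Theorem 9.9]{PSV}. The earlier computation for the duals of the Kac type quantum groups $A_u(m)$ in \cite{KR,BKR} also goes through the orthogonal case.

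The main purpose of this article is to prove the theorem, for every $F$, without any of these results (Theorem \ref{thm.free}). The only specific input is Banica's description of the morphisms of $\Rep(A_u(F))$ by planar diagrams. Think of an annular diagram as a diagram in a punctured disc. The possible positions of the puncture are the vertices of a tree, whose edges correspond to moving the puncture across a string. This gives a projective resolution with terms of dimension $1,\delta^2,\delta^2,2$, where $\delta$ is the quantum dimension of the fundamental representation. The three differentials turn out to have ranks $1$, $\delta^2-2$ and $2$, and the theorem follows by subtraction.

The second main result of \cite{KRVV} identifies the $L^2$-Betti numbers of $\Rep(\bG)$, for $\bG$ of Kac type, with those that Kyed \cite{Ky} defined for $\bGhat$. It is proved there using the Morita equivalence between the tube algebra and the Drinfeld double \cite{NY}, and the behavior of dimension under Markov inclusions that do not preserve the trace. We need neither (Theorem \ref{thm.quantum}). One formula turns elements of $\cA$ into matrices over $\Pol(\bG)$, and it preserves both resolutions and ranks. The two proofs, in Sections \ref{sec.quantum} and \ref{sec.free}, are independent of each other.

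Several ideas come from earlier work. The shape of our resolution is modeled on the resolutions in the orthogonal case \cite{CHT,Bi} and their tube algebra version \cite[Theorem 6.1]{KRVV}; it is observed in \cite[Remark 6.3]{KRVV} that the latter can be checked on diagram bases. For free unitary quantum groups, a length $3$ resolution was deduced from the orthogonal case in \cite{BFGKT}, and an Anick resolution was constructed in \cite{Ma}. Annular diagrams go back to \cite{Jo} and were related to tube algebras in \cite{GJ}. Finding the fixed space of a twist by counting rotation invariant pairings is an idea of \cite[Section 8]{KRVV}, where it gives a second computation of $\beta_1^{(2)}$ alone. The count becomes easier here, because we do not decompose $u\ot\ubar$ into irreducibles. Finally, the functor $\Phi$ in Section \ref{sec.quantum} is suggested by \cite{NY} and by the free Yetter-Drinfeld modules of \cite{Bi}.

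\section{Preliminaries}

\subsection{The tube algebra}

Let $\cC$ be a rigid $C^*$-tensor category with unit $\eps$; see \cite[Chapter 2]{NT}. As in \cite{KRVV}, tensor products are written by juxtaposition, $(\beta,\al)$ is the space of morphisms $\al\to\beta$, and $s_\al\in(\al\albar,\eps)$, $t_\al\in(\albar\al,\eps)$ are standard solutions of the conjugate equations. They define the traces $\Tr_\al$, the corresponding partial traces, and the dimensions $d(\al)=\Tr_\al(1)$.

We recall the tube algebra from \cite[Section 3]{GJ} and \cite{PSV}, allowing reducible boundary objects. For $x,y\in\cC$, put
\[
\cA(x,y)=\bigoplus_{\al\in\Irr(\cC)}(x\al,\al y)\;.
\]
If $\al$ is any object, choose isometries $W_r\in(\al,\gamma_r)$ with $\gamma_r\in\Irr(\cC)$ and $\sum_rW_rW_r^*=1$. Each $V\in(x\al,\al y)$ has a class $[V]=\sum_r(1\ot W_r^*)V(W_r\ot1)\in\cA(x,y)$. It does not depend on the $W_r$, and
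\begin{equation}\label{eq.slide}
[(1\ot f)V]=[V(f\ot1)]\qquad\text{for}\;\;V\in(x\al,\beta y),\;f\in(\beta,\al)\;.
\end{equation}
The product, the involution and the trace (for $x=y$) are given by
\begin{align}
[V]\cdot[V']&=[(V\ot1)(1\ot V')]\;,\qquad
[V]^\#=[(t_\al^*\ot1\ot1)(1\ot V^*\ot1)(1\ot1\ot s_\al)]\;,\label{eq.ops}\\
\tau([V])&=\sum_{W\in\onb(\al,\eps)}\Tr_x\bigl((1\ot W^*)V(W\ot1)\bigr)\;,\label{eq.trace}
\end{align}
where $\onb$ denotes an orthonormal basis. The unit of $\cA(x,x)$ has trace $d(x)$.

The tube algebra is $\cA=\bigoplus_{i,j\in\Irr(\cC)}\cA(i,j)$, and $p_i$ denotes the unit of $\cA(i,i)$. The trace $\tau$ extends to a faithful normal semifinite trace on the von Neumann algebra $\cA''$ generated by $\cA$ on $L^2(\cA,\tau)$. Decomposing $x$ and $y$ into irreducibles turns the elements of $\cA(x,y)$ into finite matrices over $\cA$, compatibly with \eqref{eq.ops} and \eqref{eq.trace}. In particular,
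\[
P_y=\bigoplus_{i\in\Irr(\cC)}\cA(i,y)
\]
is a finite direct sum of projective left modules $\cA p_j$. Right multiplication by an element of $\cA(x,y)$ is a module map $P_x\to P_y$.

\subsection{\boldmath $L^2$-Betti numbers}

For every object $w$, we have a map
\begin{equation}\label{eq.aug}
\varrho_w:\cA(w,\eps)\to(w,\eps):[V]\mapsto(\id\ot\Tr_\al)(V)\;,\qquad V\in(w\al,\al)\;.
\end{equation}
The direct sum of these maps over $w\in\Irr(\cC)$ is the augmentation $\varrho:P_\eps\to\C$ onto the trivial left $\cA$-module. Writing $L^2(\cA)^0=L^2(\cA,\tau)\cdot\cA$, the definition in \cite{PSV} reads
\[
\beta_n^{(2)}(\cC)=\dim_{\cA''}\Tor_n^{\cA}(L^2(\cA)^0,\C)\;.
\]
Here $\dim_M$ is L\"uck's dimension for modules over a von Neumann algebra $M$ with a faithful normal semifinite trace $\tau$; see \cite[Chapter 6]{Lu}, and \cite[Appendix B]{Pe}, \cite[Appendix A]{KPV} for infinite traces. We also write $\tau$ for $\Tr\ot\tau$ on matrices over $M$. We use three standard properties: $\dim_M$ is additive in short exact sequences, it is continuous under increasing unions, and $\dim_M(L^2(M)^ke)=\tau(e)$ for every finite trace projection $e\in M_k(M)$.

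\section{\boldmath A rank formula for $L^2$-Betti numbers}

Let $(M,\tau)$ be as above. The \emph{rank} $\rk T$ of a finite matrix $T$ over $M$ is the trace of the support projection of $T^*T$, or equivalently of $TT^*$. When it is finite, the spectral theorem shows that it is determined by the moments $\tau((T^*T)^k)$, $k\geq1$.

Let $\cA\subset M$ be a $*$-subalgebra having finite trace projections as local units. Consider a complex $(P_n,\partial_n)_{n\geq0}$ of left $\cA$-modules, with $\partial_0=0$ and
\[
P_n=\bigoplus_{r\in I_n}\cA^{k_r}e_r\;,\qquad e_r\in M_{k_r}(\cA)\;\;\text{a projection.}
\]
Each $\partial_n$ is right multiplication by a block matrix with finitely many nonzero blocks in each row. We write $\partial_n[S,J]$ for the part with rows in $S\subset I_n$ and columns in $J\subset I_{n-1}$, and put $d(S)=\sum_{r\in S}\tau(e_r)$. Let $b_n$ be the $M$-dimension of the $n$-th homology of $(L^2(M)\cdot\cA)\ot_\cA P_\bullet$. The following is a form of the usual exhaustion formula, cf.\ \cite[Chapter 6]{Lu}.

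\begin{lemma}\label{lem.rank}
With $S\subset I_n$ and $R\subset I_{n+1}$ ranging over finite sets,
\[
b_n=\sup_S\,\inf_R\,\Bigl(d(S)-\rk\partial_n[S,I_{n-1}]-\rk\partial_{n+1}[R,I_n]+\rk\partial_{n+1}[R,I_n\setminus S]\Bigr)\;.
\]
If $I_n$ and $I_{n+1}$ are finite, then $b_n=d(I_n)-\rk\partial_n-\rk\partial_{n+1}$.
\end{lemma}

\begin{proof}
Put $K_S=\bigoplus_{r\in S}L^2(M)^{k_r}e_r$. Right multiplication on $K_S$ by a finite matrix $T$ with rows in $S$ has a kernel of dimension $d(S)-\rk T$, and hence an image of dimension $\rk T$. So the cycles $Z_S\subset K_S$ have dimension $d(S)-\rk\partial_n[S,I_{n-1}]$. Put $B_R=K_R\partial_{n+1}$. Then $B_R\cap K_S$ is the kernel of the coordinate projection of $B_R$ onto $K_R\partial_{n+1}[R,I_n\setminus S]$, so it has dimension $\rk\partial_{n+1}[R,I_n]-\rk\partial_{n+1}[R,I_n\setminus S]$. The homology is the increasing union of the modules $Z_S/\bigcup_R(B_R\cap K_S)$. Additivity and continuity give both formulas.
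\end{proof}

\section{\boldmath $L^2$-Betti numbers of discrete quantum groups}\label{sec.quantum}

Let $\bG$ be a compact quantum group of Kac type, with Hopf $*$-algebra $\Pol(\bG)$ and tracial Haar state $h$. By definition, $\beta_n^{(2)}(\bGhat)=\dim_{L^\infty(\bG)}\Tor_n^{\Pol(\bG)}(L^2(\bG),\C)$, where $\Pol(\bG)$ acts on $\C$ by the counit.

\begin{theorem}[{\cite[Theorem 4.2]{KRVV}}]\label{thm.quantum}
For every $n\geq0$, we have $\beta_n^{(2)}(\bGhat)=\beta_n^{(2)}(\Rep(\bG))$.
\end{theorem}

An object $\al$ of $\Rep(\bG)$ is a unitary matrix $(U^\al_{kl})$ over $\Pol(\bG)$, relative to an orthonormal basis $(e_k)$ of a Hilbert space $H_\al$. As $\bG$ is of Kac type, we may take $U^{\albar}_{kl}=(U^\al_{kl})^*$, $s_\al=\sum_ke_k\ot\overline{e}_k$ and $t_\al=\sum_k\overline{e}_k\ot e_k$. The categorical traces are then the ordinary ones. The $U^\al_{kl}$ with $\al\in\Irr(\Rep(\bG))$ form a basis of $\Pol(\bG)$, and $h$ kills those with $\al\neq\eps$.

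\begin{proof}[Proof of Theorem \ref{thm.quantum}]
For $V\in(x\al,\al y)$, put $V_{kl}=(1\ot e_k^*)V(e_l\ot1)\in B(H_y,H_x)$ and
\[
\pi(V)=\sum_{k,l}V_{kl}\ot U^\al_{lk}\in B(H_y,H_x)\ot\Pol(\bG)\;.
\]
Since $U^\al=\sum_r(W_r\ot1)U^{\gamma_r}(W_r^*\ot1)$, this only depends on $[V]$. The two morphisms in \eqref{eq.ops} have blocks $V_{kl}V'_{k'l'}$ and $(V_{kl})^*$, respectively. So $\pi$ preserves products and adjoints. Also $\pi(p_i)=1$ and $(\Tr\ot h)\circ\pi=\tau$. It follows that $\pi$, applied entrywise to a finite matrix over $\cA$, preserves its moments and thus its rank.

Consider the exact functor $\Phi(N)=\bigoplus_iH_i^*\ot p_iN$ from left $\cA$-modules to vector spaces. We claim that
\[
\Psi_j:\Phi(\cA p_j)\to H_j^*\ot\Pol(\bG)=\Pol(\bG)^{d(j)}:\varphi\ot V\mapsto(\varphi\ot1)\pi(V)
\]
is bijective. As the $U^\al_{lk}$ form a basis, it suffices to show for each irreducible $\al$ that
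\[
\bigoplus_iH_i^*\ot(i\al,\al j)\to B(H_\al\ot H_j,H_\al):\varphi\ot V\mapsto(\varphi\ot1)V
\]
is bijective. Frobenius reciprocity identifies this with the composition map $\bigoplus_iH_i^*\ot(i,z)\to H_z^*$ for $z=\al j\albar$, which is bijective because $z$ is a direct sum of irreducibles.

Since $\pi$ is multiplicative, the $\Psi_j$ transform right multiplication by $T\in p_j\cA p_{j'}$ into right multiplication by $\pi(T)$. Moreover, $\Phi(\C)=\C$ and $\Psi_\eps$ transforms $\Phi(\varrho)$ into the counit. Indeed, for $V\in(i\al,\al)$, the counit sends $\pi(V)$ to $\sum_kV_{kk}=\varrho_i(V)$.

Now extend $\varrho:\cA p_\eps\to\C$ to a resolution by direct sums of modules $\cA p_j$, with differentials $\partial_n$. Applying $\Phi$, we get a free resolution of the counit of $\Pol(\bG)$. Each $\cA p_j$ has become $\Pol(\bG)^{d(j)}$, with $d(j)=\tau(p_j)$, and $\partial_n$ has become $\pi(\partial_n)$. All terms in the formula of Lemma \ref{lem.rank} therefore agree for the two resolutions.
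\end{proof}

\section{\boldmath Computing the $L^2$-Betti numbers of $\Rep(A_u(F))$}\label{sec.free}

Given $F\in\GL_m(\C)$, the quantum group $A_u(F)$ is universally generated by the entries of an $m\times m$ matrix $u$ such that $u$ and $F(u_{ij}^*)F^{-1}$ are unitary. We assume that $m\geq2$, as is implicit in \cite{KRVV}; for $m=1$ one gets the circle group. Throughout this section, $\cC=\Rep(A_u(F))$ and $\delta=d(u)\geq m\geq2$.

\begin{theorem}[{\cite[Theorem 5.1]{KRVV}}]\label{thm.free}
We have $\beta_1^{(2)}(\cC)=1$, and $\beta_n^{(2)}(\cC)=0$ whenever $n\neq1$.
\end{theorem}

\subsection{Annular diagrams}

A \emph{word} is a tensor product of copies of $u$ and $\ubar$. Every irreducible object is contained in a word, and by \cite[Lemme 6]{Ba} the morphisms between words are generated by $s_u$, $t_u$ and their adjoints. So they are spanned by \emph{disc diagrams}: isotopy classes of systems of disjoint oriented arcs in a disc, whose endpoints and orientations are prescribed by the words. A closed loop counts as a factor $\delta$. The disc diagrams form a basis, since their Gram matrix is a principal submatrix of the Gram matrix of the unoriented Temperley-Lieb diagrams, which is positive definite for $\delta\geq2$ (see \cite[Section 2.5]{NT}).

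An \emph{annular diagram} is a system of disjoint oriented arcs and noncontractible loops in an annulus, up to isotopies that fix the boundary pointwise. The next lemma is the oriented version of a familiar fact, cf.\ \cite{GJ}.

\begin{lemma}\label{lem.annular}
For words $x,y$, the annular diagrams with outer boundary $x$ and inner boundary $y$ form a basis of $\cA(x,y)$. The product is given by gluing annuli, the involution by reflection, and $\varrho_x$ by filling the hole. Each contractible loop that arises is replaced by a factor $\delta$.
\end{lemma}

\begin{proof}
Let $\cD$ be the vector space with these diagrams as a basis. Draw the annulus as a rectangle whose vertical sides are glued along a seam, with $x$ at the top. Cutting a diagram along the seam gives a diagram $V\in(xw,wy)$, where $w$ is the word read on the seam. A generic isotopy changes $V$ by isotopies of the rectangle and by sliding cups and caps across the seam. By \eqref{eq.slide}, cutting therefore defines a linear map $c:\cD\to\cA(x,y)$.

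Conversely, gluing disc diagrams defines linear maps $g_w:(xw,wy)\to\cD$ with $cg_w(V)=[V]$ and $g_{w'}((1\ot f)V)=g_w(V(f\ot1))$ for $V\in(xw,w'y)$, $f\in(w',w)$. For each irreducible $\al$, fix a word $w_\al$ and an isometry $J_\al\in(w_\al,\al)$. Define $g:\cA(x,y)\to\cD$ on $(x\al,\al y)$ by $g(V)=g_{w_\al}((1\ot J_\al)V(J_\al^*\ot1))$. Then $cg=\id$ by \eqref{eq.slide}. For $V\in(xw,wy)$, we have $g([V])=\sum_rg_w(V(W_rW_r^*\ot1))=g_w(V)$, so that also $gc=\id$. The remaining assertions are \eqref{eq.ops} and \eqref{eq.aug} read as pictures.
\end{proof}

\subsection{A projective resolution}

Put $v=u\ubar$. Define $a,b\in\cA(v,\eps)$ and $\theta\in\cA(v,v)$ by the following diagrams, in which the dashed sides are glued:
\[
a=[s_u]=\annulus{(1,3) .. controls (1,1.5) and (2,1.5) .. (2,3)}\;,\qquad
b=[1_u\ot t_u]=\annulus{(1,3) to[out=-90,in=0] (0,1.8) (2,3) to[out=-90,in=180] (3,1.8)}\;,\qquad
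\theta=[1_{vv}]=\annulus{(1,3) to[out=-90,in=0] (0,1.8) (2,3) to[out=-90,in=0] (0,1.2)
 (3,1.8) to[out=180,in=90] (1,0) (3,1.2) to[out=180,in=90] (2,0)}\;.
\]
So $a$ and $b$ are the arcs passing on either side of the hole, and $\theta$ is a full Dehn twist. Let $\chi=[1_u]\in\cA(\eps,\eps)$ be one loop around the hole; $\chi^\#$ is the loop with the opposite orientation. From the pictures, $\theta$ is unitary and
\begin{equation}\label{eq.relations}
\theta a=a\;,\quad\theta b=b\;,\quad a^\#a=b^\#b=\delta\;,\quad a^\#b=\chi\;,\quad b^\#a=\chi^\#\;.
\end{equation}

\begin{proposition}\label{prop.resolution}
The sequence
\[
0\to P_\eps\oplus P_\eps\xrightarrow{\;\partial_3\;}P_v\xrightarrow{\;\partial_2\;}P_v\xrightarrow{\;\partial_1\;}P_\eps\xrightarrow{\;\varrho\;}\C\to0
\]
given by $\partial_3(V,W)=Va^\#+Wb^\#$, $\partial_2(V)=V(1-\theta)$ and $\partial_1(V)=V(a-b)$ is exact.
\end{proposition}

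\begin{proof}
The sequence is the direct sum over $w\in\Irr(\cC)$ of the sequences
\[
0\to\cA(w,\eps)^2\to\cA(w,v)\to\cA(w,v)\to\cA(w,\eps)\to(w,\eps)\to0\;.
\]
These make sense for all objects $w$ and are natural in $w$. Since every irreducible is a direct summand of a word, we may assume that $w$ is a word. Let $X$ and $Y$ be the diagram bases of $\cA(w,\eps)$ and $\cA(w,v)$.

An element of $X$ is a triple $(D,r,\sigma)$. Here $D$ is the disc diagram formed by its arcs, $r$ is the region of $D$ containing the hole, and $\sigma$ is a finite, possibly empty, sequence of signs, listing the orientations of the loops around the hole from the outside in.

There are two kinds of diagrams in $Y$. In the first kind, the two inner points are joined to each other, on one side of the hole or the other. Such a diagram is uniquely of the form $Va^\#$ or $Vb^\#$ with $V\in X$, and it is fixed by $\theta$. In the second kind, both inner points are joined to the outer boundary, and there are no loops. Shrinking the hole to a point then gives a disc diagram $D$ with a marked arc $\ell$. The pair $(D,\ell)$ determines the diagram up to the number of turns that the two strings make around the hole, and $\theta$ changes that number by one. So the $\theta$-orbits of the second kind are infinite and are labeled by the pairs $(D,\ell)$.

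A $\theta$-invariant vector has finite support and thus only involves diagrams of the first kind. Hence $\partial_3$ is a bijection onto the kernel of $\partial_2$. The cokernel of $\partial_2$ has the set $E$ of $\theta$-orbits in $Y$ as a basis. By \eqref{eq.relations}, $\partial_1$ factors through it, and it remains to prove the exactness of
\begin{equation}\label{eq.forest}
0\to\C[E]\to\C[X]\to(w,\eps)\to0\;.
\end{equation}
Rescale the basis $X$ to $\langle D,r,\sigma\rangle=\delta^{-|\sigma|}(D,r,\sigma)$, so that $\varrho_w\langle D,r,\sigma\rangle=D$. Multiplying $(D,\ell)$ by $a$ and by $b$ pushes the hole off $\ell$ into the two adjacent regions $r$ and $r'$. The other orbits are handled by \eqref{eq.relations}. Up to nonzero scalars, $\partial_1$ is therefore given by
\begin{align*}
(D,\ell)&\mapsto\langle D,r,\emptyset\rangle-\langle D,r',\emptyset\rangle\;,\\
(D,r,\sigma)\,a^\#&\mapsto\langle D,r,\sigma\rangle-\langle D,r,\sigma{+}\rangle\;,\\
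(D,r,\sigma)\,b^\#&\mapsto\langle D,r,\sigma\rangle-\langle D,r,\sigma{-}\rangle\;.
\end{align*}
This is the boundary map of a graph with vertex set $X$ and edge set $E$. For fixed $D$, the edges in the first line form the dual graph of $D$, which is a tree because every arc separates the disc. The other edges attach a rooted binary tree to each of its vertices. So \eqref{eq.forest} is a direct sum, indexed by $D$, of augmented chain complexes of trees, and it is exact.
\end{proof}

\subsection{The ranks of the differentials}

The disc diagrams in $(v^k,\eps)$ are precisely the noncrossing pairings of $2k$ points, since such a pairing always joins an odd point to an even one. We use two facts about them. First, their number is the Catalan number $C_k\leq4^k/(k+1)$. Second, for $k\geq2$, exactly two of them are invariant under the rotation by two points. Indeed, every noncrossing pairing joins some two neighbors $\{i,i+1\}$, and an invariant one must then consist of all the pairs $\{i+2j,i+2j+1\}$, taken modulo $2k$.

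\begin{proof}[Proof of Theorem \ref{thm.free}]
We first compute $\rk\partial_3$ and $\rk\partial_1$. Let $Q$ be the row matrix $(a\;\;b)$. By \eqref{eq.relations},
\[
Q^\#Q=\delta+A\;,\qquad\text{where}\quad A=\begin{pmatrix}0&\chi\\\chi^\#&0\end{pmatrix}\;.
\]
Since $(\chi\chi^\#)^k=[1_{v^k}]$ has trace $\dim(v^k,\eps)$, we have $\tau(A^{2k})=2C_k$. The kernel projection $e\in M_2(p_\eps\cA''p_\eps)$ of $\delta+A$ thus satisfies
\[
\tau(e)\leq\delta^{-2k}\,\tau(A^{2k})\leq\frac{2}{k+1}\qquad\text{for all}\;\;k\geq1\;.
\]
So $e=0$ and $Q$ has trivial kernel. Then also $a-b=Q\binom{1}{-1}$ has trivial kernel. As $\partial_3$ has matrix $Q^\#$, we get $\rk\partial_3=2$ and $\rk\partial_1=1$.

Next, $\rk\partial_2=\delta^2-\tau(q)$, where $q$ is the spectral projection of the unitary $\theta$ for the eigenvalue $1$. The element $\theta^k$ is the class of the identity in $(vv^k,v^kv)$. So by \eqref{eq.trace},
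\[
\tau(\theta^k)=\sum_{W\in\onb(v^k,\eps)}\Tr_v\bigl((1_v\ot W^*)(W\ot1_v)\bigr)=\sum_{W\in\onb(v^k,\eps)}W^*\zeta(W)\;,
\]
where $\zeta(W)=(t_v^*\ot1)(1_{\overline{v}}\ot W\ot1_v)t_v$. The right-hand side is the trace of the linear map $\zeta$ on $(v^k,\eps)$. This map moves the first two endpoints of a diagram to the end, so it permutes the basis of noncrossing pairings by rotation. Its trace is the number of fixed pairings, which is $2$ for $k\geq2$. By dominated convergence for the spectral measure of $\theta$,
\[
\tau(q)=\lim_{N\to\infty}\frac1N\sum_{k=1}^N\tau(\theta^k)=2\;.
\]

Applying Lemma \ref{lem.rank} to the resolution in Proposition \ref{prop.resolution}, we find
\begin{align*}
\beta_0^{(2)}(\cC)&=1-1=0\;,&\beta_1^{(2)}(\cC)&=\delta^2-1-(\delta^2-2)=1\;,\\
\beta_2^{(2)}(\cC)&=\delta^2-(\delta^2-2)-2=0\;,&\beta_3^{(2)}(\cC)&=2-2=0\;,
\end{align*}
and the resolution is zero in all higher degrees.
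\end{proof}

\begin{remark}
Together, Theorems \ref{thm.quantum} and \ref{thm.free} reprove the result of \cite{KR,BKR} that the dual of $A_u(m)$, $m\geq2$, has $L^2$-Betti numbers $0,1,0,0,\ldots$, with no reference to the free orthogonal quantum groups.
\end{remark}

\end{document}
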